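# Sharp change of rings modulo exact zero-divisors and quasi-complete intersection ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x$ be an exact zero-divisor in a local ring $S$, let $R=S/(x)$, and let $M$ be a finitely generated $R$-module. We give an exact formula for the Betti numbers of $M$ over $S$ and show that they never decrease. Consequently $\beta^S_n(M)\ge\max_{i\le n}\beta^R_i(M)$ and $\operatorname{cx}_RM\le\operatorname{cx}_SM$. This answers a question of Bergh, Celikbas and Jorgensen in every characteristic. We prove a sharp inequality of this kind for all quasi-complete intersection ideals, and show that the complexity inequality fails for pairs of modules. We also prove non-vanishing theorems for Tor and Ext over $S$ that need no vanishing hypothesis over $R$.

## 1. Introduction

Throughout, $(S,\mathfrak m,k)$ is a commutative Noetherian local ring. We write $\ell$ for length and $\mu$ for the minimal number of generators. Put
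$$\beta_n^S(M)=\dim_k\operatorname{Tor}^S_n(M,k),\qquad P^S_M=\sum_n\beta^S_n(M)t^n,\qquad \beta^S_n(M,N)=\ell\big(\operatorname{Tor}^S_n(M,N)\big).$$
The complexity $\operatorname{cx}_SM$ is the infimum of the integers $d\ge0$ with $\beta^S_n(M)=O(n^{d-1})$. The length complexity $\ell\mathrm{cx}_S(M,N)$ is defined in the same way from $\beta_n^S(M,N)$. The symbol $\preccurlyeq$ denotes coefficientwise inequality.

Elements $x,y\in\mathfrak m$ form a *pair of exact zero-divisors* if $\operatorname{ann}(x)=(y)$ and $\operatorname{ann}(y)=(x)$.

More generally, let $I\subseteq\mathfrak m$ be an ideal, let $R=S/I$, and let $E$ be the Koszul complex on a minimal generating set of $I$. The ideal $I$ is *quasi-complete intersection* (q.c.i.) if $H_1(E)$ is $R$-free and $H(E)$ is the exterior algebra on $H_1(E)$. In that case put
$$r=\mu(I),\qquad h=\operatorname{rank}_RH_1(E),\qquad g=r-h,\qquad e=\operatorname{edim}S-\operatorname{edim}R .$$
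The number $g$ is the grade of $I$ [AHS, Lemma 1.2]. An exact zero-divisor generates a q.c.i. ideal with $r=h=1$.

### Previous results

Let $(x,y)$ be a pair of exact zero-divisors, let $R=S/(x)$, and let $M,N$ be $R$-modules with $yN=0$. Bergh, Celikbas and Jorgensen [BCJ] proved the following.

* If $\operatorname{Tor}^R_i(M,N)=0$ for $1\le i\le n$, then $\operatorname{Tor}_i^S(M,N)\cong M\otimes N$ for $0\le i<n$, and similarly for Ext. Their version for $yN\neq0$ also assumes vanishing against $N/yN$ and $(0:_Ny)$.
* If $M,N$ are finitely generated and $\ell(M\otimes N)<\infty$, then
$$\beta^R_n(M,N)-\sum_{i\le n-2}\beta^R_i(M,N)\ \le\ \beta^S_n(M,N)\ \le\ \sum_{i\le n}\beta^R_i(M,N).\tag{1.1}$$

They deduced $\operatorname{cx}_SM\le \operatorname{cx}_RM+1$ and asked whether $\operatorname{cx}_RM\le\operatorname{cx}_SM$.

Under the hypotheses of (1.1), and assuming $\operatorname{char}k=0$, Şega and Sireeshan [SS, Theorem 2] proved
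$$\sum_n\beta^R_n(M,N)t^n\preccurlyeq\frac{1-t+t^2}{1-t}\sum_n\beta^S_n(M,N)t^n,\qquad \ell\mathrm{cx}_R(M,N)\le\ell\mathrm{cx}_S(M,N)+1.\tag{1.2}$$
They left open both the question of [BCJ] and the case of positive characteristic.

For a q.c.i. ideal $I$ and a finitely generated $S/I$-module $M$, the equality
$$P^R_M=\frac{(1-t)^e}{(1-t^2)^g}\,P^S_M\tag{1.3}$$
is known in three cases. Avramov, Henriques and Şega proved it when $M=k$ and when $I\cap\mathfrak m^2\subseteq\mathfrak mI$ [AHS, Theorems 6.1, 6.2], extending [HS, Theorem 1.7]. Pollitz and Şega proved it when $I\subseteq\mathfrak m\operatorname{ann}_SM$ [PS, Theorem A].

For arbitrary $M$, the paper [PS] gives the upper bound $P^S_M\preccurlyeq(1+t)^g(1-t)^{-h}P^R_M$ and compares $P_M^S$ with the Poincaré series over $E$. In the other direction there is Lescot's inequality $P^R_MP^S_k\preccurlyeq P^S_MP^R_k$ [Le], but one cannot divide a coefficientwise inequality by $P^S_k$.

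### New results

For $R=S/(x)$, lift an $R$-free resolution of $M$ to a graded free $S$-module with an endomorphism $\delta$ of degree $-1$, and write $\delta^2=x\widetilde\chi$. The map $\widetilde\chi$ induces the *Eisenbud operators*
$$\chi_i\colon\operatorname{Tor}^R_{i+2}(M,k)\to\operatorname{Tor}^R_i(M,k),$$
which do not depend on the choices [SS, §1].

**Theorem A.** *Let $(x,y)$ be a pair of exact zero-divisors, $R=S/(x)$, and $M$ a finitely generated $R$-module. For every $n\ge0$ the following hold.*

1. $\displaystyle\beta^S_n(M)=\beta^R_n(M)+\sum_{i<n}\dim_k\operatorname{coker}\chi_i$.
2. $\beta^S_n(M)\le\beta^S_{n+1}(M)$. *If equality holds and $S$ has no embedded primes, then $\beta_i^S(M)=\beta^S_n(M)$ for all $i\ge n$.*

*Consequently*
$$\max_{i\le n}\beta^R_i(M)\le\beta^S_n(M)\le\sum_{i\le n}\beta^R_i(M)\qquad\text{and}\qquad \operatorname{cx}_RM\le\operatorname{cx}_SM\le\operatorname{cx}_RM+1 .$$

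The lower bound is attained for all $n$ when $S=k[a]/(a^3)$, $x=a^2$ and $M=k$. For modules annihilated by an exact zero-divisor, part (2) also answers Avramov's question whether Betti sequences are eventually non-decreasing [Av, 4.3.3].

**Theorem B.** *Let $I$ be a q.c.i. ideal, $R=S/I$, and $M$ a finitely generated $R$-module. Then $\operatorname{Tor}^S(M,k)$ is free over a subalgebra $C\subseteq\operatorname{Tor}^S(R,k)$ that is independent of $M$ and has Hilbert series $(1+t)^e/(1-t^2)^h$. Moreover,*
$$P^R_M\preccurlyeq\frac{(1-t)^e}{(1-t^2)^g}\,P^S_M .$$
*In particular $P^R_M\preccurlyeq P^S_M/(1-t^2)^g$ and $\operatorname{cx}_RM\le\operatorname{cx}_SM+g$. The same inequalities of series hold for Bass series.*

Thus one half of (1.3) holds for every module. It is sharp, since equality holds for $M=k$.

The next theorem gives non-vanishing over $S$ with no vanishing hypothesis over $R$.

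**Theorem C.** *Let $I$ be a q.c.i. ideal with $h\ge1$, and let $M,N$ be nonzero finitely generated $S/I$-modules. Then infinitely many of the modules $\operatorname{Tor}_i^S(M,N)$ are nonzero, and so are infinitely many of the $\operatorname{Ext}^i_S(M,N)$. If $\ell(M\otimes N)<\infty$, then $\ell\mathrm{cx}_S(M,N)\ge h$.*

*If $I=(x)$ for a pair of exact zero-divisors $(x,y)$, then for every $i\ge1$:*

1. *At least one of $\operatorname{Tor}^S_{2i-1}(M,N)$ and $\operatorname{Tor}^S_{2i}(M,N)$ is nonzero.*
2. *If $yN=0$, then $\mu(\operatorname{Tor}^S_{2i}(M,N))\ge\mu(M)\mu(N)$.*
3. *If $yN=0$ and $\operatorname{Hom}(M,N)\ne0$, then $\operatorname{Ext}_S^{2i}(M,N)\neq0$.*

The corresponding result in [BCJ, Proposition 2.3] requires $yN=0$ and $x,y\notin\mathfrak m^2$. We also remove every hypothesis involving $y$ from the two results of [BCJ] quoted above.

**Theorem D.** *Let $(x,y)$ be a pair of exact zero-divisors, $R=S/(x)$, and $M,N$ any $R$-modules. Put $P=M\otimes N$ and $Q=\operatorname{Hom}(M,N)$.*

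1. *If $\operatorname{Tor}^R_i(M,N)=0$ for $1\le i\le n$, then for $0<i<n$ the module $\operatorname{Tor}^S_i(M,N)$ is isomorphic to $P/yP$ for odd $i$ and to $(0:_Py)$ for even $i$.*
2. *If $\operatorname{Ext}_R^i(M,N)=0$ for $1\le i\le n$, then for $0<i<n$ the module $\operatorname{Ext}_S^i(M,N)$ is isomorphic to $(0:_Qy)$ for odd $i$ and to $Q/yQ$ for even $i$.*
3. *If $M,N$ are finitely generated and $\ell(P)<\infty$, then* (1.1) *holds.*

Finally, the lower bounds in Theorem A do not extend to pairs, and the "$+1$" in (1.2) cannot be removed.

**Theorem E.** *Over any field of characteristic zero there exist an Artinian local algebra $S$, a pair of exact zero-divisors $(x,y)$, and finitely generated $S/(x,y)$-modules $M,N$ such that, for $R=S/(x)$,*
$$\beta^R_n(M,N)=4(n+1)\quad\text{and}\quad\beta^S_n(M,N)=10\qquad\text{for all }n\ge2.$$

## 2. Tools

Unadorned tensor products are over $S$. We write $S\langle Z_1,Z_2,\dots\rangle$ for a DG algebra obtained by adjoining exterior variables of odd degree and divided power variables of even degree. In such an algebra every element $f$ of positive even degree has divided powers, and $\partial (f^{(m)})=\partial(f)f^{(m-1)}$ [GL, Chapter 1]. In particular, divided powers of cycles are cycles.

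We use four standard facts.

**2.1.** Let $I$ be q.c.i. with minimal generators $a_1,\dots,a_r$, so that $E=S\langle X_1,\dots,X_r\mid\partial X_i=a_i\rangle$. Choose cycles $z_j=\sum_ic_{ji}X_i$, for $1\le j\le h$, whose classes form a basis of $H_1(E)$. Then all $c_{ji}$ lie in $\mathfrak m$, and
$$A=E\langle T_1,\dots,T_h\mid\partial T_j=z_j\rangle$$
is a minimal $S$-free resolution of $R$; see [Ta] and [AHS, §1]. Hence
$$B:=A\otimes k=k\langle X_1,\dots,X_r,T_1,\dots,T_h\rangle$$
has zero differential and equals $\operatorname{Tor}^S(R,k)$.

**2.2.** If $z\in E_1$ is a cycle and the annihilator of $[z]$ in $H(E)$ is $[z]H(E)$, then $H(E\langle T\mid\partial T=z\rangle)\cong H(E)/[z]H(E)$ [Ta, Theorem 2].

**2.3.** Let $K=S\langle U_1,\dots,U_d\rangle$ be the Koszul complex on any minimal generating set of $\mathfrak m$. Adjoin variables $V_j$ of degree 2 killing any set of cycles whose classes form a basis of $H_1(K)$. Continue by killing minimal generators of homology, degree by degree. The result $Y$ is an *acyclic closure* of $k$, and it is a free resolution of $k$.

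For each variable $Z$ of $Y$ there is an $S$-linear derivation $\theta_Z$ of degree $-|Z|$ with the following properties (Gulliksen; see [Av, Lemma 6.3.3]).

* It commutes with $\partial$ in the graded sense and is compatible with divided powers.
* $\theta_Z(Z)=1$, and $\theta_Z(Z')=0$ for every other variable $Z'$ with $|Z'|\le|Z|$.

**2.4.** Every $R$-module $M$ has a resolution $G\to M$ by a non-negatively graded DG $A$-module that is free as a graded $A$-module. If $M$ is finitely generated, each $G_i$ can be taken finitely generated. Tensoring over $A$ with such a DG module preserves quasi-isomorphisms; see [Av, Propositions 1.3.2, 2.2.7]. So $G$ is an $S$-free resolution of $M$, and $F=R\otimes_AG$ is an $R$-free resolution of $M$.

The first lemma is a graded form of the familiar principle that a module with a connection is free.

**Lemma 2.5.** *Let $C$ be a non-negatively graded, graded-commutative algebra with $C_0=k$. Let $\Theta$ be a family of homogeneous derivations of $C$ of negative degree whose common kernel is $k$. Let $H$ be a bounded below graded $C$-module on which each $\theta\in\Theta$ acts by a $k$-linear map of the same degree, with*
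$$\theta(\gamma v)=\theta(\gamma)v+(-1)^{|\theta||\gamma|}\gamma\,\theta(v).$$
*Then $H$ is free over $C$.*

*Proof.* Choose homogeneous elements $v_\lambda$ lifting a basis of $H/C_+H$. They generate $H$. Suppose they satisfy a nontrivial homogeneous relation $\sum\gamma_\lambda v_\lambda=0$, and take one of least degree. All $\gamma_\lambda$ lie in $C_+$. Let $\gamma_\nu$ be a nonzero coefficient of least degree $s$, and choose $\theta$ with $\theta(\gamma_\nu)\ne0$.

Apply $\theta$ to the relation, and express each $\theta(v_\lambda)$ in terms of the generators. This gives a relation of smaller degree. Its coefficient of $v_\nu$ is $\theta(\gamma_\nu)$ plus an element of $C_{\ge s}$. This coefficient is nonzero because $\theta(\gamma_\nu)$ has degree less than $s$. That is a contradiction. ∎

Now let $\Omega$ be a non-negatively graded, graded-commutative algebra with zero differential, such that each $\Omega_j$ is free over $\Omega_0$. Call a DG $\Omega$-module $Z$ *extended* if it is bounded below and, as a graded module, has the form $\Omega\otimes_{\Omega_0}V$. The graded $\Omega_0$-module $V$ need not be free. Put $\overline Z=Z/\Omega_+Z$.

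**Lemma 2.6.** *A quasi-isomorphism $Z\to Z'$ of extended DG $\Omega$-modules induces a quasi-isomorphism $\overline Z\to\overline{Z'}$. In particular, if $Z$ is extended and $H(Z)$ is free over $\Omega$, then $H(\overline Z)\cong H(Z)/\Omega_+H(Z)$.*

*Proof.* The mapping cone is extended, so it suffices to show that $H(Z)=0$ implies $H(\overline Z)=0$. Suppose not, and let $s$ be least with $H_s(\overline Z)\neq0$. The subcomplexes $\Omega_{\ge j}Z$ filter $Z$, finitely in each degree. The $j$th quotient is a direct sum of copies of $\Sigma^j\overline Z$. Hence $H_{s-1}(\Omega_+Z)=0$, so $H_s(Z)\to H_s(\overline Z)$ is onto. This is a contradiction.

For the last assertion, cycles representing a basis of $H(Z)$ define a quasi-isomorphism of DG $\Omega$-modules $H(Z)\to Z$. Apply the first assertion to it. ∎

## 3. Proof of Theorem B

Choose the minimal generators of $I$ and of $\mathfrak m$ so that $a_i=\partial U_i$ for $i\le e$ and $a_i\in\mathfrak m^2$ for $i>e$. There is then a morphism of DG algebras $\phi\colon E\to K$ with
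$$\phi(X_i)=U_i\quad(i\le e),\qquad\phi(X_i)\in\mathfrak mK_1\quad(i>e).$$
Choose $b_{ji}\in K_1$ with $\partial b_{ji}=c_{ji}$. In $E\otimes K$ the elements $\xi_i=X_i-\phi(X_i)$ are cycles, and
$$\partial\Big(\sum_ib_{ji}\xi_i\Big)=z_j-\phi(z_j).\tag{3.1}$$

The next lemma is essentially contained in [AHS, Theorem 5.3]. We give a direct proof.

**Lemma 3.1.** *The classes of $\phi(z_1),\dots,\phi(z_h)$ are linearly independent in the $k$-vector space $H_1(K)$.*

*Proof.* Suppose that $z=\sum\lambda_jz_j$, that some $\lambda_j\in S$ is a unit, and that $\phi(z)$ is a boundary. By (3.1), $z=\partial w$ for some $w\in(E\otimes K)_2$.

The class $[z]$ is part of a basis of $H_1(E)$. By 2.2, the complex $E'=E\langle T\mid\partial T=z\rangle$ has bounded homology. Since $K$ is a finite free complex, $E'\otimes K$ also has bounded homology.

On the other hand, for every $m$ the element $(T-w)^{(m)}$ is a cycle of $E'\otimes K$ in which $T^{(m)}$ has coefficient 1. It is not a boundary, because $\partial(E'\otimes K)\subseteq\mathfrak m(E'\otimes K)$. This is a contradiction. ∎

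Put $C=k\langle X_1,\dots,X_e,T_1,\dots,T_h\rangle\subseteq B$. Its Hilbert series is $(1+t)^e/(1-t^2)^h$. For an $R$-module $M$, take $G$ as in 2.4 and put $W=G\otimes k$. Then $W$ is a DG $B$-module, it is free as a graded $B$-module, and $H(W)=\operatorname{Tor}^S(M,k)$.

**Proposition 3.2.** *For every $R$-module $M$, the $C$-module $H=\operatorname{Tor}^S(M,k)$ is free.*

*Proof.* By Lemma 3.1 we can choose the acyclic closure $Y$ so that $\partial V_j=\phi(z_j)$ for $j\le h$. By (3.1), the elements
$$\tau_j=T_j-V_j-\sum_ib_{ji}\xi_i\in(A\otimes Y)_2$$
are cycles. The augmentation $Y\to k$ induces compatible quasi-isomorphisms $A\otimes Y\to B$ and $G\otimes Y\to W$. The first sends $\xi_i$ to $X_i$ and $\tau_j^{(m)}$ to $T_j^{(m)}$.

Consider the operators
$$\eta_i=-1\otimes\theta_{U_i}\quad(i\le e),\qquad\zeta_j=-1\otimes\theta_{V_j}\quad(j\le h)$$
on $A\otimes Y$ and on $G\otimes Y$. In homology they induce derivations of $B$, and operators on $H$ that satisfy the Leibniz rule.

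We compute these derivations of $B$. The operator $\zeta_j$ vanishes on $A\otimes K$, so $\zeta_j(\xi_l)=0$ and $\zeta_j(\tau_l)=\delta_{jl}$. Also $\eta_i(\xi_l)=\delta_{il}$ for $l\le e$, and $\eta_i(\xi_l)\in\mathfrak m$ for $l>e$. Thus in $B$ we have, for all $l$,
$$\zeta_j(X_l)=0,\qquad\zeta_j(T_l^{(m)})=\delta_{jl}T_l^{(m-1)},\qquad\eta_i(X_l)=\delta_{il}.\tag{3.2}$$

By (3.2), the ideal $J=(X_{e+1},\dots,X_r)B$ is stable under all these derivations. They therefore act on $B/J\cong C$. The common kernel of the $\zeta_j$ on $C$ is $k\langle X_1,\dots,X_e\rangle$. This holds in every characteristic, because the $T_j$ are divided power variables. On this exterior algebra $\eta_i$ acts as $\partial/\partial X_i$. Hence the common kernel of all the derivations on $C$ is $k$.

The submodules $J^pH$ are stable under the operators. By Lemma 2.5, each $J^pH/J^{p+1}H$ is free over $C$. Since $J$ is nilpotent, $H$ is free over $C$. ∎

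We now prove the inequalities. Let $M$ be any $R$-module with all $\beta_n^S(M)$ finite. Put $W^{e}=W/C_+W$. By Proposition 3.2 and Lemma 2.6, the Hilbert series of $H(W^e)$ is
$$D=\frac{(1-t^2)^h}{(1+t)^e}\,P^S_M .$$

As a graded module, $W^e$ is free over $k\langle X_{e+1},\dots,X_r\rangle$. For $e<i\le r$ put $W^i=W^{i-1}/X_iW^{i-1}$. Multiplication by $X_i$ gives an exact sequence of complexes
$$0\to\Sigma W^i\to W^{i-1}\to W^i\to0 .$$
It follows that
$$\dim H_n(W^i)\le\dim H_n(W^{i-1})+\dim H_{n-2}(W^i).$$
By induction on $n$, we get $\dim H_n(W^i)\le\sum_{j\ge0}\dim H_{n-2j}(W^{i-1})$.

The last complex is $W^r=F\otimes_Rk$, which computes $\operatorname{Tor}^R(M,k)$. Therefore
$$P^R_M\preccurlyeq\frac{D}{(1-t^2)^{r-e}}=\frac{(1-t)^e}{(1-t^2)^g}\,P^S_M .$$
Multiplying by $(1-t)^{-e}$, which has non-negative coefficients, gives
$$P^R_M\preccurlyeq \frac{P^R_M}{(1-t)^e}\preccurlyeq \frac{P^S_M}{(1-t^2)^g}.$$
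This yields the bound on complexity.

Finally, let $M$ be finitely generated. Its Matlis dual $M^\vee$ is the same over $R$ and over $S$. Over either ring, the Betti numbers of $M^\vee$ are the Bass numbers of $M$. Applying the inequalities to $M^\vee$ proves the statement about Bass series. ∎

## 4. Proof of Theorem A

Here $A=S\langle X,T\mid\partial X=x,\ \partial T=yX\rangle$. Choose $G$ with each $G_i$ finitely generated, and write $\beta_n=\beta^S_n(M)$. Put $\Gamma=k\langle T\rangle$ and $\overline W=W/\Gamma_+W$.

The algebra $C$ is free over $\Gamma$. So Proposition 3.2 and Lemma 2.6 give
$$\dim_kH_n(\overline W)=\beta_n-\beta_{n-2}.\tag{4.1}$$

### Part (1)

As observed in [SS, §2], the complex $\overline W$ is the mapping cone of the Eisenbud operator. To see this, write $G=A\otimes V$ with $V$ a graded free $S$-module. For $v\in V$ write
$$\partial v=\delta v+X\sigma v+(\text{terms in }A_{\ge2}\otimes V),$$
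where $\delta$ and $\sigma$ are endomorphisms of $V$. Then $(V,\delta)$ lifts $F$, and the component of $\partial^2v=0$ in $V$ says that $\delta^2=-x\sigma$. Hence the connecting maps of the exact sequence
$$0\to\Sigma(F\otimes_Rk)\xrightarrow{\ X\ }\overline W\to F\otimes_Rk\to0$$
are the maps $\pm\chi_i$.

Put $\kappa_i=\dim\operatorname{coker}\chi_i$. The long exact sequence and (4.1) give
$$\beta_n-\beta_{n-2}=\kappa_{n-1}+\dim\ker\chi_{n-2}=\kappa_{n-1}+\kappa_{n-2}+\beta^R_n(M)-\beta^R_{n-2}(M).$$
Summing over $n,n-2,n-4,\dots$ proves (1).

### Part (2)

We realize the numbers (4.1) as ranks in a complex over the complementary ring $S'=S/(y)$.

**Lemma 4.1.** *There is a non-negatively graded minimal complex $L$ of finite free $S'$-modules with $\operatorname{rank}L_n=\beta_n-\beta_{n-2}$ and*
$$H_0(L)\cong M/yM,\qquad H_1(L)\cong(0:_My),\qquad H_n(L)=0\quad(n\ge2).$$

*Proof.* The DG algebra $A'=S\langle X',T'\mid\partial X'=y,\ \partial T'=xX'\rangle$ resolves $S'$. The element
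$$\omega=T-T'+XX'\in A\otimes A'$$
is a cycle, since $\partial\omega=yX-xX'+(xX'-yX)=0$. Let $\Omega=S\langle\omega\rangle$, with zero differential. There are quasi-isomorphisms of DG $\Omega$-modules
$$G\otimes S'\longleftarrow G\otimes A'\longrightarrow M\otimes A'.$$

All three modules are extended:

* On $G\otimes S'$, the element $\omega^{(m)}$ acts as $T^{(m)}$.
* On $M\otimes A'$, it acts as $(-1)^mT'^{(m)}$.
* The module $G\otimes A'$ is free over $A\otimes A'$, and $A\otimes A'=S\langle X,X',T',\omega\rangle$ as graded algebras.

By Lemma 2.6, the complex $L'=(G\otimes S')/\Omega_+(G\otimes S')$ has the same homology as
$$(M\otimes A')/\Omega_+(M\otimes A')=(M\xrightarrow{\,y\,}M).$$
Now $L'$ is a complex of finite free $S'$-modules with $L'\otimes k=\overline W$. Write $L'$ as the direct sum of a minimal complex $L$ and a contractible complex. By (4.1), $L$ has the stated ranks. ∎

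Let $\mathfrak p$ be a prime minimal over $(y)$. We claim that $S_{\mathfrak p}$ is Artinian; compare [AHS, Theorem 4.1]. Otherwise $\dim S_{\mathfrak p}=1$ and $y$ is a parameter. Its multiplicity is positive and equals $\ell(S_{\mathfrak p}/yS_{\mathfrak p})-\ell(0:_{S_{\mathfrak p}}y)$ [BH, §4.7]. But $(0:_Sy)=xS\cong S/(y)$, so this difference is zero. The claim follows.

Thus $M_{\mathfrak p}$ has finite length, and so $\ell(H_0(L)_{\mathfrak p})=\ell(H_1(L)_{\mathfrak p})$. Counting lengths in $L_{\mathfrak p}$ gives, for $n\ge0$,
$$(\beta_{n+1}-\beta_n)\,\ell(S'_{\mathfrak p})=\sum_{i=0}^{n+1}(-1)^{n+1-i}\ell\big((L_i)_{\mathfrak p}\big)=\ell\big((\operatorname{Im}\partial^L_{n+2})_{\mathfrak p}\big)\ge0.\tag{4.2}$$
Hence $\beta_n\le\beta_{n+1}$.

Suppose now that $\beta_n=\beta_{n+1}$ and that $S$ has no embedded primes. Since $S'\cong xS\subseteq S$, every associated prime of $S'$ is minimal over $(y)$. By (4.2), the submodule $\operatorname{Im}\partial^L_{n+2}$ of the free module $L_{n+1}$ vanishes at all these primes. Hence it is zero.

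The complex $L$ is minimal and is exact in degrees $\ge2$. Nakayama's lemma therefore gives, successively, $L_i=0$ for all $i\ge n+2$. Thus $\beta_i=\beta_{i-2}$ for $i\ge n+2$, which proves (2).

By (1) and (2), $\beta_i^R(M)\le\beta_i\le\beta_n$ for $i\le n$. The upper bound follows from (1) and $\kappa_i\le\beta^R_i(M)$. The bounds on complexity follow from these. ∎

## 5. Proof of Theorem C

Let $\rho\colon B=\operatorname{Tor}^S(R,k)\to\operatorname{Tor}^S(k,k)$ be induced by $R\to k$. This map is $B$-linear and sends $1$ to a generator of $\operatorname{Tor}^S_0(k,k)$. By Proposition 3.2 that generator is part of a $C$-basis. Hence $\rho$ is injective on $C$.

**Lemma 5.1.** *Let $Z$ be a bounded complex of $R$-modules. Suppose that a chain map $Z\to k^q$ induces a surjection $H(A\otimes Z)\to B^q$. Then $H_m(M\otimes^{\mathbf L}_SZ)$ maps onto a $k$-vector space of dimension at least $q\,\mu(M)\dim C_m$.*

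*Proof.* Put $p=\mu(M)$, and choose maps $R^p\to M\to k^p$ whose composite is the canonical surjection. The composite
$$H(R^p\otimes^{\mathbf L}Z)\to H(M\otimes^{\mathbf L}Z)\to H(k^p\otimes^{\mathbf L}k^q)$$
has image $(\operatorname{Im}\rho)^{pq}$. The image of the second map is a $k$-vector space containing it. ∎

**Tor.** Let $\mathbf s=s_1,\dots,s_l$ be elements of $\mathfrak m$ generating an ideal that contains all the $c_{ji}$. Let $K'$ be the Koszul complex on $\mathbf s$ over $R$, and choose $b'_{ji}\in K'_1$ with $\partial b'_{ji}=c_{ji}$. In $A\otimes K'$ the elements $X_i$ and $T_j-\sum_ib'_{ji}X_i$ are cycles. Their products and divided powers show that the augmentation $K'\to k$ induces a surjection
$$H(A\otimes K')\to B.\tag{5.1}$$

Put $q=\mu(N)$. The augmentation $(K')^q\to k^q$ factors through $Z=K'\otimes_RN$, so Lemma 5.1 applies to $Z$. The complex $M\otimes^{\mathbf L}Z$ is the Koszul complex on $\mathbf s$ with coefficients in $M\otimes^{\mathbf L}N$. Filtering it by Koszul degree gives
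$$\sum_{j=0}^l\binom lj\,\ell\big(\operatorname{Tor}^S_{2i-j}(M,N)\big)\ \ge\ \mu(M)\mu(N)\dim C_{2i}\ \ge\ \binom{i+h-1}{h-1},$$
where lengths may be infinite. This proves both general assertions about Tor. Taking $\mathbf s=y$ proves (1).

**Ext.** Let $\mathbf s$ generate $\mathfrak m$, and let $N^\vee$ be the Matlis dual of $N$. The homology of $K'\otimes_RN^\vee$ is a graded $k$-vector space. It is nonzero because $N^\vee$ has nonzero socle. Let $j$ be the lowest degree in which it is nonzero.

Let $Z'$ be the subcomplex of $K'\otimes_RN^\vee$ consisting of the cycles of degree $j$ and all elements of higher degree. The inclusion of $Z'$ is a quasi-isomorphism. Choose a cycle $v\in Z'_j$ and a linear form $H_j(Z')\to k$ with $[v]\mapsto1$. Multiplication by $v$ and this linear form give chain maps
$$K'\to\Sigma^{-j}Z'\to k$$
whose composite is the augmentation.

By (5.1) and Lemma 5.1, the complex $M\otimes^{\mathbf L}(K'\otimes_RN^\vee)$ has unbounded homology. Hence so does $M\otimes^{\mathbf L}N^\vee$. Since $\operatorname{Tor}^S_i(M,N^\vee)\cong\operatorname{Ext}^i_S(M,N)^\vee$, infinitely many Ext modules are nonzero.

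**Parts (2) and (3).** If $Z$ is an $R$-module with $yZ=0$, then $A\otimes Z$ has zero differential. So Lemma 5.1 applies to every surjection $Z\to k^q$. Taking $Z=N$ and $q=\mu(N)$ proves (2).

For (3), localize at a prime in $\operatorname{Ass}\operatorname{Hom}(M,N)=\operatorname{Supp}M\cap\operatorname{Ass}N$. This prime contains $x$ and $y$, so they remain a pair of exact zero-divisors. Now $k$ embeds in $N$, so $N^\vee$ maps onto $k$. Lemma 5.1 with $Z=N^\vee$ gives $\operatorname{Ext}^{2i}_S(M,N)^\vee\ne0$. ∎

The following examples show that the restrictions on parity in (1) and (2) are needed.

**Example 5.2.** For $S=k[[x,y]]/(xy)$ and $M=N=S/(x)$, all $\operatorname{Tor}^S_{2i}(M,N)$ with $i>0$ vanish.

**Example 5.3.** An odd Tor can vanish even when $yN=0$. Let $\Lambda=k[s]/(s^4-s^3-1)$. The subspaces $V=k+ks$ and $V'=ks^2+ks^4$ satisfy $V\cap V'=0$ and $VV'=\Lambda$. In the local ring $O=k+z\Lambda[[z]]$, the ideals
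$$\mathfrak a=zV+z^2\Lambda[[z]],\qquad\mathfrak b=zV'+z^2\Lambda[[z]]$$
satisfy $\mathfrak a\cap\mathfrak b=z^2\Lambda[[z]]=\mathfrak{ab}$. In $S=O/z^4O$ the elements $x=y=z^2$ form a pair of exact zero-divisors. They annihilate $O/\mathfrak a$ and $O/\mathfrak b$, and $\operatorname{Tor}^S_1(O/\mathfrak a,O/\mathfrak b)=(\mathfrak a\cap\mathfrak b)/\mathfrak{ab}=0$.

## 6. Proof of Theorem D

Put $\mathcal A=A\otimes R$ and $\mathcal G=G\otimes R$. Let $\mathcal J^0=\mathcal A$, and let $\mathcal J^p=\mathcal A_{\ge2p-1}$ for $p\ge1$. These are DG ideals, because $x=0$ in $R$. Since $X^2=0$, we have $\mathcal J^1\mathcal J^p\subseteq\mathcal J^{p+1}$.

Thus $\mathcal A$ acts on $\mathcal J^p/\mathcal J^{p+1}$ through $\mathcal A/\mathcal J^1=R$. For $p\ge1$ this quotient is the complex $R\xrightarrow{y}R$ in degrees $2p$ and $2p-1$. Since $\mathcal G$ is free over $\mathcal A$,
$$\mathcal J^p\mathcal G/\mathcal J^{p+1}\mathcal G\cong(\mathcal J^p/\mathcal J^{p+1})\otimes_RF .$$
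The filtration $\mathcal J^p\mathcal G$ is finite and split in each degree. So it induces a decreasing filtration of $\mathcal G\otimes_RN=G\otimes N$. Call the successive quotients $Z^p$.

Write $\mathsf T_j=\operatorname{Tor}^R_j(M,N)$. Then $H_i(Z^0)=\mathsf T_i$, and for $p\ge1$ there are exact sequences
$$0\to\mathsf T_{i-2p+1}/y\mathsf T_{i-2p+1}\to H_i(Z^p)\to(0:_{\mathsf T_{i-2p}}y)\to0.\tag{6.1}$$

(1) For $i\le n$, the hypothesis and (6.1) show that $H_i(Z^p)=0$ unless $p=\lceil i/2\rceil$. For that $p$ and $i>0$, the module $H_i(Z^p)$ is $P/yP$ if $i$ is odd and $(0:_Py)$ if $i$ is even.

In the spectral sequence of the filtration, the differentials lower $i$ by one and strictly raise $p$. Hence all differentials leaving total degree $\le n$ vanish. This gives the isomorphisms for $i<n$.

(2) Apply $\operatorname{Hom}_R(-,N)$ to the same filtration of $\mathcal G$. In cohomological degree $i\le n$, again only the piece with $p=\lceil i/2\rceil$ has cohomology. For $i>0$ this cohomology is $(0:_Qy)$ if $i$ is odd and $Q/yQ$ if $i$ is even. The differentials now raise $i$ by one and strictly lower $p$. So those arriving in degree $\le n$ vanish, and the isomorphisms follow.

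(3) By (6.1), $\ell(H_m(\mathcal J^1\mathcal G\otimes_RN))\le\sum_{i<m}\ell(\mathsf T_i)$ for all $m$. Both inequalities in (1.1) now follow from the homology sequence of
$$0\to\mathcal J^1\mathcal G\otimes_RN\to G\otimes N\to F\otimes_RN\to0 .\qquad∎$$

## 7. Proof of Theorem E

Windle [Wi] constructed a cohomological operator of degree three modulo an exact zero-divisor. The example below is built so that an operator of this kind cancels almost all the homology over $S$. Notation in this section is independent of the earlier sections.

**The ring.** Let $k$ have characteristic zero. Let $P$ be the free $k[a]/(a^3)$-module with basis $1,b,c,v,w$. Give it the commutative multiplication with unit $1$ in which
$$b^2=a^2v,\qquad cv=aw,$$
and all other products of two of $b,c,v,w$ are zero. Every product of three of $b,c,v,w$ vanishes, because $a^3=0$. So the multiplication is associative.

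Put $S=P[u]/(u^2)$. This ring is Artinian, local, and free over $k[a]/(a^3)$. Hence $(x,y)=(a^2,a)$ is a pair of exact zero-divisors. Put $R=S/(a^2)$ and $R_0=S/(a)$.

**The modules.** Consider the matrices
$$d=\begin{pmatrix}b&c\\c&0\end{pmatrix},\qquad\pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\iota=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
They satisfy $d^2=a^2v\pi$, $\ v(d\pi-\pi d)=aw\iota$, and $wd=0$.

Let $V_i=S^2$ for $i\ge0$, and $V_i=0$ for $i<0$. Define endomorphisms $\delta,\sigma,\psi$ of $V$, of degrees $-1,-2,-3$, by
$$\delta|_{V_i}=u+(-1)^id,\qquad\sigma|_{V_i}=av\pi,\qquad\psi|_{V_i}=(-1)^iw\iota$$
whenever the target is nonzero. The matrix identities give
$$\delta^2=-a\sigma,\qquad\delta\sigma-\sigma\delta=a^2\psi,\qquad\delta\psi+\psi\delta=0,\qquad\sigma\psi=\psi\sigma=\psi^2=0.\tag{7.1}$$

Let $P'$ be $P/(a^2)$ or $P/(a)$, so that $d^2=0$ over $P'$. For $f,f'\in(P')^2$, the equation $(u\pm d)(f+uf')=0$ holds exactly when $f+uf'=(u\mp d)f'$. Hence the complexes $(V\otimes R,\delta)$ and $(V\otimes R_0,\delta)$ are exact in positive degrees. Their zeroth homology is isomorphic to $(P')^2$ as a $P$-module. Put
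$$\widetilde M=H_0(V\otimes R),\qquad M=\widetilde M/a\widetilde M=H_0(V\otimes R_0),\qquad N=S/(a,u,b,c,v)=k[w]/(w^2).$$

**Tor over $R$.** The module $\widetilde M$ is free over $k[a]/(a^2)$. So the tensor product over $R$ of $V\otimes R$ with the complex $\cdots\xrightarrow{a}R\xrightarrow{a}R$ is an $R$-free resolution of $M$. It has rank $2(n+1)$ in degree $n$, and its differential becomes zero after tensoring with $N$. Therefore $\beta^R_n(M,N)=4(n+1)$.

**Tor over $S$.** The DG algebra $A=S\langle X,T\mid\partial X=a,\ \partial T=a^2X\rangle$ resolves $R_0$. On $G=A\otimes V$ define $\partial$ by the Leibniz rule and
$$\partial f=\delta f+X\sigma f+T\psi f\qquad(f\in V).$$
Then
$$\partial^2f=(\delta^2+a\sigma)f+X(\sigma\delta-\delta\sigma+a^2\psi)f+T(\psi\delta+\delta\psi)f+XT(\sigma\psi-\psi\sigma)f+T^2\psi^2f,$$
which is zero by (7.1). As in 2.4, the map $G\to R_0\otimes_AG=V\otimes R_0$ is a quasi-isomorphism. So $G$ is an $S$-free resolution of $M$.

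The complex $G\otimes N$ is the direct sum of the modules $X^\epsilon T^{(j)}V_i\otimes N\cong N^2$, for $\epsilon\in\{0,1\}$ and $i,j\ge0$. If $i\ge3$, the differential maps the summand $(\epsilon,j,i)$ to the summand $(\epsilon,j+1,i-3)$ by $\pm(j+1)w\iota$. Since $\operatorname{char}k=0$, this map has kernel and image $wN^2$. If $i\le2$, the differential is zero on the summand.

So the summand $(\epsilon,j,i)$ contributes homology of the following length.

| | $i\le2$ | $i\ge3$ |
|---|---|---|
| $j=0$ | 4 | 2 |
| $j\ge1$ | 2 | 0 |

This summand lies in degree $\epsilon+2j+i$. Hence
$$\sum_n\beta^S_n(M,N)t^n=2(1+t)\Big(\frac1{1-t}+\frac{1+t+t^2}{1-t^2}\Big)=4+8t+\frac{10t^2}{1-t}.$$
In particular, $\ell\mathrm{cx}_S(M,N)=1$ and $\ell\mathrm{cx}_R(M,N)=2$. ∎

## References

Numbered results are cited from the arXiv versions where these are listed.

[Av] L. L. Avramov, *Infinite free resolutions*, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkhäuser, 1998, 1–118.

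[AHS] L. L. Avramov, I. B. Henriques, L. M. Şega, *Quasi-complete intersection homomorphisms*, Pure Appl. Math. Q. 9 (2013), 579–612; arXiv:1010.2143.

[BCJ] P. A. Bergh, O. Celikbas, D. A. Jorgensen, *Homological algebra modulo exact zero-divisors*, Kyoto J. Math. 54 (2014), 879–895; arXiv:1012.3010.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge Univ. Press, 1998.

[GL] T. H. Gulliksen, G. Levin, *Homology of Local Rings*, Queen's Papers in Pure and Appl. Math. 20, 1969.

[HS] I. B. Henriques, L. M. Şega, *Free resolutions over short Gorenstein local rings*, Math. Z. 267 (2011), 645–663; arXiv:0904.3510.

[Le] J. Lescot, *Séries de Poincaré et modules inertes*, J. Algebra 132 (1990), 22–49.

[PS] J. Pollitz, L. M. Şega, *Relations between Poincaré series for quasi-complete intersection homomorphisms*, arXiv:2403.17079.

[SS] L. M. Şega, D. Sireeshan, *The mapping cone of an Eisenbud operator and applications to exact zero divisors*, arXiv:2403.12458.

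[Ta] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957), 14–27.

[Wi] A. Windle, *Cohomological operators on quotients by exact zero divisors*, arXiv:1805.12236.
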